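# Early-Warning Signs for Pattern Formation in Nonlinear SPDEs with Degenerate Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Growing variance in a critical mode is a standard warning sign for bifurcations of stochastic partial differential equations (SPDEs). The known $1/|r|$ scaling law concerns the linearized equation and requires the noise to force this mode directly. We determine the stationary variance of the full equation with cubic nonlinearity, with vanishing relative error, uniformly up to and through the bifurcation. Direct forcing is not required. If the noise reaches the critical mode at order $n$ of the nonlinear interaction, the variance grows like $\sigma^{2n}/(r_c-r)$, where $\sigma$ is the noise level and $r_c$ is a shifted threshold. We find where this law ends and what replaces it. For $n\ge5$ there is a window of width $\sigma^4$ with heavy tails and a continuously varying scaling exponent. For the periodic Swift–Hohenberg and Ginzburg–Landau equations, the results cover every translation-invariant noise with bounded covariance.

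## 1 Introduction

A system close to a loss of stability recovers slowly from perturbations, so its fluctuations may announce the transition [18]. Gowda and Kuehn [11] studied this effect for SPDEs such as

$$du=(A_0u+ru-u^3)\,dt+\sigma B\,dW, \tag{1}$$

where $W$ is a $Q$-Wiener process and the state $u=0$ loses stability at $r=0$. They showed that the stationary variance of the *linearized* equation along a critical unit eigenfunction $e$ is

$$\frac{\sigma^2\langle BQB^*e,e\rangle}{2|r|}. \tag{2}$$

This is a warning sign under the genericity condition $\langle BQB^*e,e\rangle\ne0$. Their simulations depart from (2) near $r=0$, and they asked for the sizes of the regimes and the scaling laws in the nonlinear problem.

The linear theory has since been extended to complex, degenerate and continuous spectrum [14, 1], to heterogeneous coefficients [2] and to red noise [3]. In a linear equation, however, an unforced critical eigenmode gives no warning.

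For nonlinear SPDEs, Blömker and Hairer [5] and recently Blessing and Blömker [4] approximated invariant measures by those of amplitude equations in the regime $r=O(\sigma)$. If the critical mode is unforced, the amplitude equation has no noise, and their absolute error bounds do not determine the order of the variance before the bifurcation. Degenerate noise is known to shift the threshold by order $\sigma^2$ [12]. Blömker and Mohammed [7] proved this on finite slow-time intervals and studied higher-order corrections. Additive noise can also generate multiplicative noise and intermittency through a quadratic nonlinearity [6, 17]. For scalar models with prescribed multiplicative and weak additive noise, anomalous power laws of moments were found by Nakao [16].

We treat the nonlinearity and the degeneracy together.

- **(R1)** The stationary second moment of the critical mode of (1) equals the mean of an explicit density, up to a relative error $O(|r|+\sigma^{1/40})$. No relation between $r$ and $\sigma$ is imposed beyond $r\le\sigma^{1/4}$ (Theorem 3.1).
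- **(R2)** For generic noise, (2) is asymptotically correct exactly when $|r|\gg\sigma$. For noise that arrives at order $n$, the law $\sigma^{2n}/(r_c-r)$ holds when $r_c-r\gg\sigma^n+\sigma^4$. We compute the variance in the remaining window. For $n\ge5$, its exponent in $\sigma$ takes every value between $4$ and $2n-4$ (Corollary 4.1).
- **(R3)** For translation-invariant noise on a circle, $n$ is the least odd number of forced wavenumbers that sum to the critical one. If there is no such sum, the critical mode vanishes for $r<0$. No genericity condition remains (Proposition 4.2).

The proof uses correctors in the manner of Gordin [10] and Kushner [15], and compares generators in stationarity as in [8]. To control *relative* errors, including where rare bursts dominate the variance, we apply a maximum principle to the Laplace transform of the squared amplitude. This step was suggested by the Laplace duality of logistic branching diffusions [13].

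Section 2 fixes the setting. Section 3 derives the main theorem, and Section 4 extracts the scaling laws. Section 5 lists what is left open. Two technical estimates are proved in the appendix.

## 2 The setup

### 2.1 The deterministic operator

Let $\mathcal I$ be a flat torus or the closure of a bounded Lipschitz domain. Let $X=L^2(\mathcal I)$ be the real Hilbert space with norm $\|\cdot\|$. The operators $B$ and $Q$ are bounded, so space-time white noise is allowed. We assume:

**(A1)** $A_0$ is self-adjoint and nonpositive, and its form domain embeds continuously in $C^\beta(\mathcal I)$ for some $\beta>0$. Its kernel $\mathcal N$ has dimension $m\ge1$, and no nonzero element of $\mathcal N$ vanishes on an open set.

**(A2)** The map $u\mapsto-u$ and the isometries of $\mathcal I$ that commute with $A_0$ and $BQB^*$ generate a group acting transitively on the unit sphere of $\mathcal N$.

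If $m=1$, then (A2) holds for every noise. On a circle of length $2\pi$, this includes the Ginzburg–Landau (GL) operator $\partial_x^2$. The Swift–Hohenberg (SH) operator $-(1+\partial_x^2)^2$ has $m=2$, and (A2) holds for translation-invariant noise.

Let $P$ be the orthogonal projection onto $\mathcal N$, let $P^\perp=\mathrm{Id}-P$, and fix a unit vector $e\in\mathcal N$. Put $L=A_0-P+r$. For $|r|\le r_0$ with $r_0$ small, (A1) gives

$$\|\mathrm e^{tL}f\|_\infty\le Ct^{-1/2}\mathrm e^{-c_0t}\|f\|. \tag{3}$$

Constants $c,C>0$ may change between lines and never depend on $r$ or $\sigma$.

### 2.2 The stochastic equation

We consider stationary mild solutions of (1) on $t\in\mathbb R$. They are adapted to a filtration $(\mathcal F_t)$ for which $W$ is a Wiener process, and are jointly stationary with the increments of $W$; see [9] for the framework. Existence follows from the estimates in Appendix A.1 by the Krylov–Bogoliubov argument. Our quantity of interest is

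$$V=\mathbb E\|Pu\|^2 .$$

For $r<0$ the stationary solution is unique by monotonicity of $u^3$. It then inherits the symmetries in (A2), and its covariance operator on $\mathcal N$ is $(V/m)\,\mathrm{Id}$.

Define

$$\mathcal Kf(t)=\int_{-\infty}^t\mathrm e^{(t-s)L}f(s)\,ds,\qquad z(t)=\int_{-\infty}^t\mathrm e^{(t-s)L}B\,dW(s).$$

By (A1) and Kolmogorov's criterion, the Gaussian field $z$ is continuous, and $\sup_{0\le t\le1}\|z(t)\|_\infty$ has moments of all orders.

The nonlinearity passes the noise to other modes. Set $z_1=z$ and $h_1=Pz$. For odd $j\ge3$, set

$$z_j=-\mathcal KP^\perp\sum_{i+k+l=j}z_iz_kz_l,\qquad h_j=-P\sum_{i+k+l=j}z_iz_kz_l, \tag{4}$$

with sums over odd indices. The **order** $n$ of the noise is the least $j$ for which $h_j$ does not vanish identically for $|r|\le r_0$. All $z_j$ and $h_j$ are odd in $W$ and hence centered.

We use the following notion of weak dependence, adapted from [19]. Let $\mathcal C$ be the class of stationary functionals $Y(t)$ of the increments of $W$ before time $t$ with two properties, for every $p<\infty$ and uniformly in $r$:

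- $Y(0)$ is bounded in $L^p$.
- $Y(0)$ changes by at most $C_p\mathrm e^{-c_pT}$ in $L^p$ when the increments before $-T$ are replaced by an independent copy.

Functions on $\mathcal I$ are measured in the supremum norm here. By (3), $z\in\mathcal C$. The inequalities of Hölder and Minkowski show that $\mathcal C$ is closed under products, $P$ and $\mathcal K$.

If $Y\in\mathcal C$ is scalar and centered, resampling the past shows that $\mathbb E[Y(s)|\mathcal F_0]$ decays exponentially in every $L^p$. Thus covariances in $\mathcal C$ decay exponentially, and the corrector

$$\mathcal JY(t)=\int_0^\infty\mathbb E[Y(t+s)|\mathcal F_t]\,ds$$

exists. It belongs to $\mathcal C$, since resampling before $-T$ changes the integrand at $t=0$ by $O(\mathrm e^{-c(T+s)})$.

### 2.3 The effective coefficients

Put $b=\int e^4\,dx$ and $c_1=3\,\mathbb E\int e^2z^2\,dx$. Define random linear maps on $\mathcal N$ by

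$$M_1\xi=c_1\xi-3P(z^2\xi),\qquad M_2\xi=-6P(zz_3\xi)+9P\big(z^2\,\mathcal KP^\perp(z^2\xi)\big).$$

Both are in $\mathcal C$ and are even in $W$. The map $M_1$ is symmetric, and it is centered by (A2). Let

$$D_1=\int_{\mathbb R}\mathbb E\big[\langle e,h_n(0)\rangle\langle e,h_n(t)\rangle\big]dt,\qquad D_2=\int_{\mathbb R}\mathbb E\big[\langle e,M_1(0)e\rangle\langle e,M_1(t)e\rangle\big]dt,$$

$$c_2=\mathbb E\langle e,M_2e\rangle+\int_{\mathbb R}\mathbb E\langle M_1(0)e,M_1(t)e\rangle\,dt-D_2 .$$

By (A2), none of these numbers depends on $e$. They are Lipschitz in $r$, because $\partial_rz=\mathcal Kz$ and $\partial_r\mathcal K=\mathcal K^2$. Our last assumption is:

**(A3)** $n<\infty$, and $D_1>0$ at $r=0$.

The genericity condition of [11] is the case $n=1$, where $D_1=\langle BQB^*e,e\rangle$ at $r=0$. Proposition 4.2 shows that positivity of $D_1$ is automatic for translation-invariant noise on a circle.

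Since $z\ne0$, (A1) gives $c_1>0$. By Wick's formula it also gives

$$D_2=18\iiint e(x)^2e(y)^2\big(\mathbb E\,z(x,0)z(y,t)\big)^2dx\,dy\,dt>0 .$$

We shrink $r_0$ so that $D_1$ and $D_2$ are bounded below. The effective growth rate and the additive and multiplicative noise strengths are

$$\mu=r-c_1\sigma^2+c_2\sigma^4,\qquad \delta^2=D_1\sigma^{2n},\qquad \gamma^2=D_2\sigma^4 .$$

Let $\bar R$ be the mean of the probability density

$$p(R)\propto R^{m/2-1}(\delta^2+\gamma^2R)^{-m/2}\exp\int_0^R\frac{\mu-bs}{\delta^2+\gamma^2s}\,ds,\qquad R>0. \tag{5}$$

Integration by parts shows that $\int(\mathcal Lg)\,p\,dR=0$ for smooth $g$ of polynomial growth, where

$$\mathcal Lg=2R(\delta^2+\gamma^2R)g'+\big(m\delta^2+2(\mu+\gamma^2)R-2bR^2\big)g . \tag{6}$$

Let $\mu\le-4\gamma^2$. The choices $g=1$ and $g=R$ give

$$m\delta^2=2(|\mu|-\gamma^2)\bar R+2b\!\int\! R^2p,\qquad |\mu|\!\int\! R^2p\le(m+2)\delta^2\bar R .$$

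Therefore

$$\bar R=\frac{m\delta^2}{2|\mu|}\Big(1+O\Big(\frac{\gamma^2}{|\mu|}+\frac{\delta^2}{\mu^2}\Big)\Big)\qquad\text{for }\mu\le-4\gamma^2. \tag{7}$$

## 3 Warning signs from the nonlinear equation

We assume (A1)–(A3), take $\sigma$ small and put $\varepsilon=\sigma^{1/16}$. Sections 3.1–3.3 treat the main range $|r|\le\varepsilon^4$.

The letter $Z$ denotes a nonnegative random variable, changing between lines, whose moments of every order are bounded uniformly in the parameters. For a positive random variable $\Phi$, we write $Y=\mathcal O(\Phi)$ if $\|Y\|_\infty\le Z\Phi$. For a process $Y$, the same notation means

$$\sup_{t\le0}\mathrm e^{ct}\|Y(t)\|_\infty\le Z\Phi\qquad\text{for every }c>0,$$

where $Z$ may depend on $c$. Such bounds multiply. They are preserved by $P$, by $\mathcal K$ and by integration from $t$ to $0$. Summing over unit time intervals gives $z=\mathcal O(1)$, and hence $z_j,h_j=\mathcal O(1)$. Appendix A.1 proves

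$$u=\mathcal O(\varepsilon^2)\qquad\text{for }-r_0\le r\le\varepsilon^4 . \tag{8}$$

### 3.1 The critical amplitude

Decompose $u=a+v+w$, where

$$a=P(u-\sigma z),\qquad v=\sum_{j\le n+2}\sigma^jz_j .$$

The mild formulation $u=\sigma z+\mathcal K(Pu-u^3)$ shows that $a$ is continuously differentiable, with

$$a'=ra+\sigma Pz-Pu^3,\qquad u-a=\sigma z-\mathcal KP^\perp u^3 .$$

Subtracting the relations (4) yields

$$\begin{aligned}w&=-\mathcal KP^\perp(u^3-v^3)+\mathcal O(\sigma^{n+4}),\\ a'&=ra+\sigma^nh_n+\sigma^{n+2}h_{n+2}-P(u^3-v^3)+\mathcal O(\sigma^{n+4}).\end{aligned} \tag{9}$$

We measure errors against the *current* size of the amplitude,

$$\varrho=\|a(0)\|+\eta,\qquad \eta=\sigma^n/\varepsilon .$$

Thus $\sigma^n\le\varepsilon\varrho$ and $\varrho=\mathcal O(\varepsilon^2)$.

First we show that the recent past of $a$ and $w$ is controlled by $\varrho$. Let

$$S_c=\sup_{t\le0}\mathrm e^{ct}\big(\|a(t)\|_\infty+\|w(t)\|_\infty\big),\qquad 0<c<c_0 .$$

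We have $u^3-v^3=(u^2+uv+v^2)(a+w)$, and the first factor is $\mathcal O(\varepsilon^4)$. Use the first equation of (9), and integrate the second backwards from time $0$. This gives

$$S_c\le Z(\varrho+\varepsilon^4S_{c/2}).$$

Also $S_c\le Z$ for every $c$, by (8). After $4n$ iterations the remainder is at most $Z\varepsilon^{16n}=Z\sigma^n\le Z\varrho$. Hence $a,w=\mathcal O(\varrho)$. Inserting this in (9) gives

$$w=\mathcal O(\sigma^2\varrho+\varrho^3),\qquad a'=\mathcal O(\varepsilon\varrho),\qquad a-a(0)=\mathcal O(\varepsilon\varrho). \tag{10}$$

We can therefore freeze $a$ in the memory term:

$$w(0)=-3\sigma^2\,\mathcal KP^\perp\big(z^2a(0)\big)(0)+\mathcal O(\varepsilon\sigma^2\varrho+\sigma\varrho^2+\varrho^3).$$

Put $\Psi=\sigma^4\varrho+\varrho^3$, and note that $\sigma^2\varrho^2\le\Psi$ and $\sigma^{n+4}\le\varepsilon\Psi$. At time $0$, up to errors $\mathcal O(\varepsilon\Psi)$,

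$$(a+w)^3=a^3,\qquad v(a+w)^2=\sigma za^2,$$

$$v^2a=\sigma^2z^2a+2\sigma^4zz_3a,\qquad v^2w=-3\sigma^4z^2\,\mathcal KP^\perp\big(z^2a(0)\big).$$

The second equation of (9) becomes, at time $0$,

$$a'=F_0(a)+F(a,0)+\mathcal O(\varepsilon\Psi), \tag{11}$$

where

$$\begin{aligned}F_0(a)&=(r-c_1\sigma^2)a+\sigma^4(\mathbb EM_2)a-Pa^3,\\ F(a,t)&=\big[\sigma^nh_n+\sigma^{n+2}h_{n+2}-3\sigma P(za^2)\big]+\big[\sigma^2M_1a+\sigma^4(M_2-\mathbb EM_2)a\big].\end{aligned}$$

For fixed $a$, both brackets are centered. The first is odd in $W$ and the second is even.

### 3.2 Averaging

Let $Y\in\mathcal C$ be scalar and centered, and let $\psi$ be a $C^1$ function on $\mathcal N$ with polynomially bounded gradient. The process $\mathcal JY(t)+\int_0^tY\,ds$ is a martingale, and $\psi(a(t))$ is adapted and $C^1$. The product rule and stationarity of $\psi(a)\mathcal JY$ give

$$\mathbb E[\psi(a)Y]=\mathbb E\big[(\nabla\psi(a)\cdot a')\,\mathcal JY\big]. \tag{12}$$

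Processes without a time argument are evaluated at time $0$ in this section.

Fix $0\le\theta\le\Theta:=\eta^{-2}$. Put

$$R=\|a\|^2,\qquad g(R)=\mathrm e^{-\theta R},\qquad f(a)=\int_0^{R}g,\qquad \hat g=(1+\theta R)^2g(R).$$

Since $\theta\eta^2\le1$, we have $|\nabla^jf|\le C\varrho^{2-j}\hat g$ for $j=1,2,3$.

In a basis of $\mathcal N$, write $F(a,t)=\sum_iY_i(t)\pi_i(a)$. This is a finite sum with centered scalars $Y_i\in\mathcal C$ and $\mathcal N$-valued polynomials $\pi_i$ satisfying

$$|\nabla^j\pi_i|\le C\varrho^{-j}\Phi,\qquad \Phi=\sigma^n+\sigma^2\varrho+\sigma\varrho^2=\mathcal O(\varepsilon\varrho).$$

The functions $\psi_i=\nabla f\cdot\pi_i$ and $\psi_{ij}=\nabla\psi_i\cdot\pi_j$ then satisfy

$$|\nabla\psi_i|\le C\Phi\hat g,\qquad |\nabla\psi_{ij}|\le C\Phi^2\hat g/\varrho .$$

Let $\kappa=|\mu|+\gamma^2$ and $\omega=\delta^2+\kappa R+R^2$. Since $\kappa\le C\varepsilon^4$, we have $\kappa\eta^2+\eta^4\le C\delta^2$, and therefore

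$$\kappa\varrho^2+\varrho^4+\Phi^2\le C\omega .$$

Write $\approx$ for equality up to an error of at most $\varepsilon\,\mathbb E[Z\omega\hat g]$. Stationarity and (11) give

$$0=\mathbb E[\nabla f\cdot a']\approx\mathbb E[\nabla f\cdot F_0]+\sum_i\mathbb E[Y_i\psi_i].$$

Apply (12) twice:

$$\mathbb E[Y_i\psi_i]\approx\sum_j\mathbb E\big[(\mathcal JY_i)Y_j\,\psi_{ij}\big]\approx\sum_j\mathbb E\big[(\mathcal JY_i)Y_j\big]\,\mathbb E\psi_{ij}.$$

The first step uses $a'-F=\mathcal O(\kappa\varrho+\varrho^3)$ and $\Phi=\mathcal O(\varepsilon\varrho)$. The second applies (12) to the centered part of $(\mathcal JY_i)Y_j$ and uses $a'=\mathcal O(\varepsilon\varrho)$.

For fixed $a$, the function $\sum_{i,j}\mathbb E[(\mathcal JY_i)Y_j]\psi_{ij}(a)$ equals

$$\int_0^\infty\mathbb E\Big[\nabla^2f\big(F(a,s),F(a,0)\big)+\nabla f\cdot\big(\nabla_aF(a,s)\,F(a,0)\big)\Big]ds, \tag{13}$$

where $\nabla f=2ga$ and $\nabla^2f=2g\,\mathrm{Id}+4g'a\otimes a$.

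Terms of opposite parity in $W$ do not contribute to (13). By (A2), pairing $\sigma^nh_n$ with itself gives

$$m\delta^2g+2\delta^2Rg'.$$

Pairing $\sigma^2M_1a$ with itself gives

$$2\gamma^2R^2g'+2\sigma^4Rg\int_{\mathbb R}\mathbb E\langle M_1(0)e,M_1(t)e\rangle\,dt .$$

All other pairs together contribute at most

$$C(\sigma^{2n+2}+\sigma^{n+1}\varrho^2+\sigma^2\varrho^4+\sigma^6\varrho^2)\hat g\le C\sigma\omega\hat g .$$

Finally,

$$\nabla f\cdot F_0=2g\big[(r-c_1\sigma^2+\sigma^4\mathbb E\langle e,M_2e\rangle)R-bR^2\big].$$

By the definition of $c_2$, the leading terms add up to (6). Thus $\mathbb E\,\mathcal Lg(R)\approx0$.

To remove $Z$, split the error $\varepsilon\,\mathbb E[Z\omega\hat g]$ according to whether both $Z$ and $\theta R$ are at most $\varepsilon^{-1/8}$. On that event, $\varepsilon Z\hat g\le4\varepsilon^{5/8}g$. The complement contributes $O(\sigma^N)$ for every $N$, by the moment bounds on $Z$ and $\omega$ and the exponential decay of $g$. With $\tau=\varepsilon^{1/2}$, we obtain

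$$|\mathbb E\,\mathcal Lg(R)|\le\tau\,\mathbb E\big[\omega\,\mathrm e^{-\theta R}\big]+C_N\sigma^N,\qquad 0\le\theta\le\Theta . \tag{14}$$

### 3.3 The Laplace transform

Let $\varphi(\theta)=\mathbb E\,\mathrm e^{-\theta R}$. Then $\mathbb E\,\mathcal Lg=-2\Lambda\varphi$, where

$$\Lambda\varphi=(b+\gamma^2\theta)\varphi''+(\mu+\gamma^2-\delta^2\theta)\varphi'-\tfrac m2\delta^2\varphi .$$

Moreover, $\mathbb E[\omega\,\mathrm e^{-\theta R}]=\delta^2\varphi-\kappa\varphi'+\varphi''$. The error in (14) can therefore be absorbed by changing parameters.

Define $\Lambda_\pm$, $p_\pm$ and $\bar R_\pm$ by replacing $(m,\mu,b)$ with

$$(m_\pm,\mu_\pm,b_\pm)=(m\pm2\tau,\ \mu\pm\tau\kappa,\ b\mp\tau).$$

Then (14) gives $\pm\Lambda_\pm\varphi\le C_N\sigma^N$ on $[0,\Theta]$. By (6), the Laplace transforms $\varphi_\pm$ of $p_\pm$ satisfy $\Lambda_\pm\varphi_\pm=0$.

Put $s_0=c\,\sigma^{2n}/\varepsilon^4$, with $c$ so small that

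$$\gamma^2s_0\le\delta^2,\qquad b_\pm s_0^2+(|\mu_\pm|+\gamma^2)s_0\le\delta^2/4 .$$

Then $\Lambda_\pm\mathrm e^{s_0\theta}\le0$. Consider

$$\chi(\theta)=\pm\big(\varphi_\pm(\theta)-\varphi(\theta)\big)-\mathrm e^{s_0(\theta-\Theta)}-4C_N\sigma^N/\delta^2 .$$

This function is negative at $0$ and at $\Theta$, and $\Lambda_\pm\chi>0$. At a positive interior maximum we would have $\Lambda_\pm\chi\le0$. Hence $\chi\le0$. Since $s_0\Theta=c\varepsilon^{-2}$, it follows that for every $N$

$$\varphi_+-O(\sigma^N)\le\varphi\le\varphi_-+O(\sigma^N)\qquad\text{on }[0,\Theta/2]. \tag{15}$$

### 3.4 The variance

**The range $|r|\le\varepsilon^4$.** Let $\varphi_0$ be the Laplace transform of $p$. Appendix A.2 proves that

$$\bar R\ge cs_0,\qquad \varphi_0(\theta)\le C(s_0\theta)^{-m/2},\qquad \int R^2p_\pm\le\sigma^{-C}, \tag{16}$$

$$|\bar R_\pm/\bar R-1|+\sup_{\theta\ge0}|\varphi_\pm-\varphi_0|\le C\tau\log(1/\sigma)\le C\sigma^{1/40}. \tag{17}$$

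For any nonnegative random variable $R$,

$$0\le\mathbb ER-\frac{1-\mathbb E\,\mathrm e^{-\theta R}}{\theta}\le\frac\theta2\,\mathbb ER^2 .$$

Take $\theta$ to be a high power of $\sigma$ in (15), with $N$ larger still. This gives

$$\bar R_--O(\sigma^{N'})\le\mathbb E\|a\|^2\le\bar R_++O(\sigma^{N'})$$

for every $N'$. By (16) and (17), $\mathbb E\|a\|^2=\bar R\,(1+O(\sigma^{1/40}))$.

If $n\ge3$, then $Pu=a$. If $n=1$, then $Pu-a=\sigma Pz$ has mean square $O(\sigma^2)=O(\varepsilon^4\bar R)$. On $[0,\Theta]$, this difference changes the Laplace transform by $O(\sigma\sqrt\theta)=O(\varepsilon)$.

Thus the Laplace transform of $\|Pu\|^2$ is within $C\sigma^{1/40}$ of $\varphi_0$ on $[0,\Theta/2]$. The bound extends to all $\theta\ge0$, because both functions decrease and $\varphi_0(\Theta/2)\le C\varepsilon$.

**The range $-r_0\le r\le-\varepsilon^4$.** Here direct perturbation suffices. Put

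$$\tilde a(t)=\sigma^n\int_{-\infty}^t\mathrm e^{r(t-s)}h_n(s)\,ds,\qquad \tilde u=\tilde a+v .$$

In every $L^p$, $\tilde a$ is $O(\sigma^n/|r|)$. By (4), $\tilde u$ solves (1) up to a drift residual $\tilde u^3-v^3+\mathcal O(\sigma^{n+2})$, which is $O(\sigma^{n+2}|r|^{-3})$ in $L^2(\Omega;X)$.

Monotonicity of the cubic gives

$$\frac d{dt}\|u-\tilde u\|\le r\|u-\tilde u\|+\|\text{residual}\|.$$

By stationarity, $u-\tilde u$ is therefore $O(\sigma^{n+2}|r|^{-4})=O(\sigma^{n+1})$ in $L^2(\Omega;X)$.

Exponential decay of covariances gives

$$\mathbb E\|\tilde a\|^2=\frac{\sigma^{2n}}{2|r|}\int_{\mathbb R}\mathrm e^{r|t|}\,\mathbb E\langle h_n(0),h_n(t)\rangle\,dt=\frac{m\delta^2}{2|r|}\big(1+O(|r|)\big).$$

We have $P\tilde u=\tilde a+\sigma Pz$. The last term is present only for $n=1$, and then changes the second moment by $O(\sigma^2)$, again by decay of covariances. Hence $V=m\delta^2(1+O(|r|))/(2|r|)$. In this range $\mu=r(1+O(|r|))$, so (7) gives the same expression for $\bar R$.

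The two ranges together prove the main result.

**Theorem 3.1.** *Assume (A1)–(A3). There are $r_0,\sigma_0,C>0$ such that, for $0<\sigma\le\sigma_0$ and $-r_0\le r\le\sigma^{1/4}$, every stationary solution of (1) satisfies*

$$\left|\frac{\mathbb E\|Pu\|^2}{\bar R}-1\right|\le C\big(|r|+\sigma^{1/40}\big),$$

*where $\bar R$ is the mean of the density (5). If $|r|\le\sigma^{1/4}$, then also*

$$\sup_{\theta\ge0}\left|\mathbb E\,\mathrm e^{-\theta\|Pu\|^2}-\int_0^\infty\mathrm e^{-\theta R}p(R)\,dR\right|\le C\sigma^{1/40}.$$

## 4 Scaling laws

### 4.1 The regimes

Because $c_1$ and $c_2$ are Lipschitz in $r$, the function $\mu$ has a unique zero $r_c$, and

$$r_c=c_1(0)\sigma^2+O(\sigma^4),\qquad \mu=(r-r_c)\big(1+O(\sigma^2)\big).$$

Formula (7) applies when $r_c-r\gg\sigma^n+\sigma^4$. Closer to $r_c$, the behavior depends on which of $\delta$ and $\gamma^2$ is larger.

For $n\in\{1,3\}$, we have $\gamma^2/\delta\to0$. Substitute $R=\delta y/\sqrt b$ in (5) and put $t=\mu/(\delta\sqrt b)$. For bounded $t$, dominated convergence gives $\bar R\sim\delta b^{-1/2}G_m(t)$, where

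$$G_m(t)=\frac{\int_0^\infty y^{m/2}\,\mathrm e^{ty-y^2/2}\,dy}{\int_0^\infty y^{m/2-1}\,\mathrm e^{ty-y^2/2}\,dy}.$$

Integration by parts gives $2|t|G_m(t)<m$ for $t\le0$.

For $n\ge5$, put $\nu=\mu/\gamma^2$ and $\zeta=b\delta^2/\gamma^4\asymp\sigma^{2n-8}$. Substituting $R=\gamma^2y/b$ gives $\bar R=(\gamma^2/b)\,I_1/I_0$, where

$$I_k=\int_0^\infty y^{m/2-1+k}(\zeta+y)^{\nu+\zeta-m/2}\,\mathrm e^{-y}\,dy .$$

Fix $\nu$ and let $\zeta\to0$. Writing $\Gamma$ and $\mathrm B$ for Euler's functions, we have

$$I_k\sim\begin{cases}\Gamma(\nu+k),&\nu+k>0,\\ \log(1/\zeta),&\nu+k=0,\\ \zeta^{\nu+k}\,\mathrm B(m/2+k,-\nu-k),&\nu+k<0.\end{cases}$$

The last case follows by substituting $y=\zeta y'$, which also identifies the limit law when $\nu<0$. Theorem 3.1 now yields the following.

**Corollary 4.1.** *Assume (A1)–(A3), and let $(r,\sigma)\to(0,0)$ with $r\le\sigma^{1/4}$.*

*(i) If $(r_c-r)/(\sigma^n+\sigma^4)\to+\infty$, then*

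$$V\sim\frac{mD_1\,\sigma^{2n}}{2(r_c-r)} .$$

*(ii) If $n\in\{1,3\}$ and $t=\mu/(\delta\sqrt b)$ stays bounded, then $V\sim\sigma^n\sqrt{D_1/b}\;G_m(t)$.*

*(iii) If $n\ge5$ and $\nu=\mu/\gamma^2$ is fixed, then*

$$\frac{bV}{\gamma^2}\sim\begin{cases}\dfrac{m\zeta}{2(|\nu|-1)},&\nu<-1,\\[2mm] \frac m2\,\zeta\log(1/\zeta),&\nu=-1,\\[1mm] \dfrac{\Gamma(1+\nu)}{\mathrm B(m/2,|\nu|)}\,\zeta^{|\nu|},&-1<\nu<0,\\[2mm] 1/\log(1/\zeta),&\nu=0,\\[1mm] \nu,&\nu>0.\end{cases}$$

*For $\nu<0$, the variable $\gamma^2\|Pu\|^2/\delta^2$ converges in law to the density proportional to $y^{m/2-1}(1+y)^{\nu-m/2}$.*

For generic noise ($n=1$) and $r<0$, parts (i) and (ii) and the inequality $2|t|G_m(t)<m$ show that the ratio of $V/m$ to (2) tends to one **if and only if** $|r|/\sigma\to\infty$. This identifies the scale of the departure observed in [11]. Part (ii) for $n=1$ agrees with the amplitude-equation limit of [4, 5].

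For $n\ge3$, formula (2) gives zero. Part (i) instead gives, throughout $r\le0$,

$$V\sim\frac{mD_1\sigma^{2n}}{2(|r|+c_1\sigma^2)} .$$

The nonlinearity thus restores the warning sign, and the growth continues beyond the deterministic threshold.

For $n\ge5$ and $-1<\nu<0$, part (iii) gives

$$V\asymp\sigma^{\,4+(2n-8)|\nu|}.$$

The limit law in this range has infinite mean, so rare bursts determine the variance. The law for $\nu<-1$ has its pole at $\mu=-\gamma^2$. Extrapolating the variance from that range therefore gives a threshold that precedes $r_c$ by about $D_2\sigma^4$.

### 4.2 The Swift–Hohenberg and Ginzburg–Landau equations

Let $\mathcal I=\mathbb R/2\pi\mathbb Z$ and $e_k=(2\pi)^{-1/2}\mathrm e^{\mathrm ikx}$. Suppose that

$$A_0e_k=\lambda_ke_k,\qquad BQB^*e_k=\rho_ke_k,$$

with even sequences $\lambda_k$ and $\rho_k$, and that $\lambda_k=0$ exactly for $k=\pm k^*$. Thus $k^*=1$ for SH and $k^*=0$ for GL. Assumption (A2) holds. Let $S=\{k:\rho_k>0\}$, and let $n(S)$ be the least odd $j$ such that

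$$k^*=k_1+\dots+k_j\quad\text{with all }k_i\in S .$$

Suppose first that $S$ is finite. By induction in (4), the $k$-th Fourier coefficient of $z_j$ or $h_j$ is $(-1)^{(j-1)/2}$ times an integral, with nonnegative weights, of products

$$\hat z_{k_1}(s_1)\cdots\hat z_{k_j}(s_j),\qquad k_i\in S,\quad k_1+\dots+k_j=k .$$

Hence $h_j=0$ for $j<n(S)$.

Now let $j=n(S)<\infty$ and $\hat h=\langle h_j,e_{k^*}\rangle$. All covariances $\mathbb E[\hat z_k(s)\hat z_l(t)]$ are nonnegative. By Wick's formula, $\mathbb E[\hat h(0)\overline{\hat h(t)}]$ is therefore a sum of nonnegative terms.

Take a shortest representation of $k^*$. No proper subsum of odd length equals $\pm k^*$, since $S=-S$. The corresponding product thus survives every projection $P^\perp$ in (4). Pairing it with its conjugate gives a strictly positive term. Consequently

$$D_1=\int_{\mathbb R}\mathbb E\big[\hat h(0)\overline{\hat h(t)}\big]dt>0 .$$

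For infinite $S$, the symmetric Fourier partial sums of $z$ converge in every $L^p(\Omega;C(\mathcal I))$ by the Itô–Nisio theorem. The covariances above increase with the truncation, so the same conclusions hold.

If $n(S)=\infty$, consider the continuous functions whose Fourier support consists of sums of an odd number of elements of $S$. They form a space that is preserved by (1) and is orthogonal to $\mathcal N$. For $r<0$, the stationary solution is the limit of solutions started from zero in the remote past, so it lies in this space. We have proved:

**Proposition 4.2.** *Assume (A1), with translation-invariant $A_0$ and noise as above. If $n(S)<\infty$, then (A3) holds with $n=n(S)$, and Theorem 3.1 and Corollary 4.1 apply. If $n(S)=\infty$, then $Pu=0$ almost surely for $r<0$.*

Every odd order occurs for SH. For $S=\{\pm j,\pm(j+1)\}$, solving $j\ell_1+(j+1)\ell_2=1$ with $|\ell_1|+|\ell_2|$ odd and minimal gives $n=2j-1$. Forcing the wavenumbers $3$ and $4$ already produces the anomalous window, since $1=3+3+3-4-4$.

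The degenerate case $\rho_{\pm1}=0$ mentioned in [11] has $n=3$ when all other modes are forced. Whenever $n=3$, Wick's formula gives the coefficients at $r=0$ explicitly. With $v_k=\rho_k/(2|\lambda_k|)$ and sums over $S$,

$$c_1=\frac3{2\pi}\sum_kv_k,\qquad D_1=\frac3{\pi^2}\sum_{k_1+k_2+k_3=k^*}\frac{v_{k_1}v_{k_2}v_{k_3}}{|\lambda_{k_1}|+|\lambda_{k_2}|+|\lambda_{k_3}|}.$$

## 5 Conclusions & outlook

One explicit density describes the stationary variance of the critical mode from the linear regime to beyond the shifted threshold. It determines the range of validity of the classical law and shows that the warning survives without direct forcing. For the periodic SH and GL equations with translation-invariant noise, the warning is absent only when the critical mode is never excited.

We have not optimized the exponent $1/40$. Our results concern a fixed domain, a frozen parameter and the nonlinearity $-u^3$. For noise that is not translation invariant, the exceptional case $h_n\ne0$ with $D_1=0$ is not covered. Slow parameter drift and quadratic nonlinearities are natural next problems.

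## Appendix A. Technical estimates

### A.1 The a priori bound

Let $-r_0\le r\le\varepsilon^4$, and put

$$H=\sigma\sup_{-1/\sigma\le t\le1}\|z(t)\|_\infty,\qquad \Upsilon=\varepsilon^8+H^{4/3}+H^6 .$$

Summing moments over unit intervals gives $H=\mathcal O(\sigma^{1/2})$. Hence $\Upsilon=\mathcal O(\varepsilon^8)$.

The function $y=u-\sigma z$ solves

$$y'=A_0y+ry+\sigma Pz-(y+\sigma z)^3 .$$

Let $\mathcal E=\frac12\|(-A_0)^{1/2}y\|^2+\frac14\|y\|_{L^4}^4$. Testing with $y$ and using Young's inequality gives

$$\tfrac12\tfrac d{dt}\|y\|^2+\mathcal E\le C\Upsilon\qquad\text{on }[-1/\sigma,1].$$

Since $\mathcal E\ge c\|y\|^4$, comparison with the scalar Riccati equation gives

$$\|y\|^2\le C(\sigma+\Upsilon^{1/2})\le C\Upsilon^{1/2}\qquad\text{on }[-1,1],$$

whatever the value at $t=-1/\sigma$. Integrating then gives $\int_{-1}^1\mathcal E\,dt\le C(\Upsilon^{1/2}+\Upsilon)$.

Testing with $y'$ gives, on $[-1,1]$,

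$$\mathcal E'\le C\big\|ry+\sigma Pz+y^3-(y+\sigma z)^3\big\|^2\le C(\Upsilon^{1/2}+\Upsilon+\Upsilon\mathcal E).$$

Integrate this from an initial time in $[-1,0]$ and average over that time. We obtain $\sup_{[0,1]}\mathcal E\le C(\Upsilon^{1/2}+\Upsilon^2)$. By (A1), $\sup_{[0,1]}\|u\|_\infty\le Z\varepsilon^2$. Stationarity and summation over unit intervals prove (8).

### A.2 Stability of the density

We prove (16) and (17) for $|r|\le\varepsilon^4$. Put $\alpha(R)=\delta^2+\gamma^2R$, $R_*=\max(\mu,0)/b$, and

$$U(R)=\int_{R_*}^R\frac{\mu-bs}{\alpha(s)}\,ds\le0 .$$

Then $p$ is proportional to $q=R^{m/2-1}\alpha^{-m/2}\mathrm e^U$.

On $(0,s_0)$ we have $\alpha\asymp\delta^2$, and $U$ varies by $O(1)$. So $p$ is comparable there to a multiple of $R^{m/2-1}$. This proves the first two bounds in (16).

On $[R_*+\delta^2,R_*+2\delta^2]$ we have $|U|\le C$, so $\int q\ge\sigma^C$. For $R\ge1$ and small $\sigma$, we have $U'\le-1$. With $\Xi=1+|U|+|\log R|$, it follows that

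$$\int_0^\infty(1+R^2)\,\mathrm e^{\Xi/4}\,p\,dR\le\sigma^{-C}. \tag{18}$$

Write $\mu_\pm=\tilde\mu\pm\tau\gamma^2$, where $\tilde\mu=\mu\pm\tau|\mu|$. In (5), the changes $\pm\tau\gamma^2$ in $\mu$ and $\pm2\tau$ in $m$ together multiply the density by $R^{\pm\tau}$, up to normalization.

Put $k=\tilde\mu b/(\mu b_\pm)$ if $\mu>0$, and $k=1$ otherwise. In both cases $k=1+O(\tau)$, and

$$k\,\frac{\tilde\mu-b_\pm kR}{\alpha(kR)}=(1+O(\tau))\,U'(R)$$

uniformly in $R$. Since $U'$ has one sign on each side of $R_*$, integration from $R_*$ shows that

$$k\,p_\pm(kR)\propto p(R)\,\mathrm e^{O(\tau\Xi)} .$$

Together with (18), this gives the last bound in (16).

On the set $\{\Xi\le C'\log(1/\sigma)\}$, the exponential factor is $1+O(\tau\log(1/\sigma))$. On the complement it is at most $\sigma^{C'/8}\mathrm e^{\Xi/4}$. Choosing $C'$ large and using (18) and $\bar R\ge cs_0$, we obtain

$$\int_0^\infty(1+R/\bar R)\,\big|k\,p_\pm(kR)-p(R)\big|\,dR\le C\tau\log(1/\sigma).$$

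Finally, $|\mathrm e^{-\theta kR}-\mathrm e^{-\theta R}|\le C\tau$ uniformly in $\theta,R\ge0$. This proves (17).
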